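\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\title{Certifying Hypergraph Clique Number\\ at Every Density and Every Running Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge3$, and let $H$ be a random $k$-uniform hypergraph on $n$ vertices with edge probability $p$. For every $p<1$ and every $d\ge1$, we give an $n^{O(d)}$-time algorithm that, with high probability, certifies the bound
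\[
\omega(H)\le O\Bigg(d+\frac{\sqrt{n\,p^{\binom d{k-1}}}}{(1-p)^{1/k}\,d^{1/2-1/k}}\Bigg)
\]
on the clique number. The hidden constant depends only on $k$.

The strongest earlier polynomial-time certificates, due to Kothari, Louis, Paul and Raghavendra, reach their conjectured threshold $\sqrt n/(1-p)^{1/k}$ in part of the range of $p$ and lose logarithmic factors in the rest. Taking $d=1$, we reach it for all $k$ and $p$. For growing $d$, we go below it by a factor of at least $d^{1/2-1/k}$, which is polynomial in $n$ in subexponential time. We also prove a low-degree lower bound that matches the second term above up to a constant factor.
\end{abstract}

\section{Introduction}

This paper is about certifying that a random hypergraph has no large clique. Write $\cH(k,n,p)$ for the random $k$-uniform hypergraph on $[n]$ that contains each $k$-set independently with probability $p$, and put $q=1-p$. A set of vertices is a \emph{clique} of $H$ if all its $k$-subsets are edges, and $\omega(H)$ is the largest size of a clique. Equivalently, $\omega(H)$ is the independence number of the complement of $H$, a random hypergraph of density $q$. Its typical value is known, and is $O((q^{-1}\log n)^{1/(k-1)})$ for $p\ge1/2$ \cite{KS98}. We ask for an algorithm whose output is an upper bound on $\omega(H)$ for every input and is small for a random input. Throughout, $k\ge3$ is fixed, and constants hidden by $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $k$.

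The first such algorithms \cite{CGL04,AOW15} went through random $k$-XOR by way of Feige's XOR trick \cite{Fei02}, and certify $\tilde O(n^{3/4})$ for constant $p$. Guruswami, Kothari and Manohar \cite{GKM22a} replaced this reduction by a direct spectral argument. In time $n^{O(d)}$ they certify
\begin{equation}\label{eq:gkm}
d+O\Big(\frac{d\log^2n}{q}\Big)^{2/k'}\sqrt{\max\big(np^{\binom d{k'-1}},\,d\log n\big)},
\qquad k'=2\lfloor k/2\rfloor .
\end{equation}
Kothari, Louis, Paul and Raghavendra \cite{KLPR26} then improved the polynomial-time case. Their bounds are of order
\begin{equation}\label{eq:klpr}
\begin{cases}
\sqrt n/q^{1/k}+(\log n)^{1/k}/q^{2/k} & k\text{ even},\\
\sqrt n/q^{1/k} & k\text{ odd and }q\ge(\log n)^{5/2}/\sqrt n,\\
\sqrt n\,(\log n)^{1/(2k)}/q^{1/k}+(\log n)^{3/k}/q^{2/k} & k\text{ odd and }q\text{ smaller}.
\end{cases}
\end{equation}
They conjecture that $\sqrt n/q^{1/k}$ is the polynomial-time threshold, and support this with a low-degree lower bound. They trace the remaining gap for odd $k$ to a bottleneck in concentration inequalities for matrix chaos.

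For random $k$-XOR, it is well understood how extra time helps. With about $\ell(n/\ell)^{k/2}$ constraints one can refute in time $n^{O(\ell)}$ \cite{RRS17}, and Kikuchi matrices \cite{WEM19,Has20} give simple proofs of this \cite{GKM22b,HKM23}. The logarithmic losses were removed in polynomial time by \cite{AOW15,dOT23}, and for $\ell\le n^{1-\Omega(1)}$ by Schmidhuber and Hastings \cite{SH26}. Related results with logarithmic losses cover constraints without literals \cite{CdOX26} and, for even $k$, spectral approximation of Kikuchi graphs \cite{Kot26}. A bound for $k$-XOR, however, treats all assignments alike, and so does not use the fact that a clique is a small set.

We prove the corresponding tradeoff for small sets, with no logarithmic loss and for both parities of $k$.

\begin{theorem}[Theorem~\ref{thm:main}, simplified]\label{thm:intro}
For every $d=d(n)\ge1$, a deterministic $n^{O(d)}$-time algorithm computes a number $\omega_\alg(H)$ such that:
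\begin{enumerate}
\item[(1)] Completeness: every $H$ satisfies $\omega(H)\le\omega_\alg(H)$.
\item[(2)] High probability bound: for every $q\in(0,1]$, a hypergraph $H\sim\cH(k,n,1-q)$ satisfies
\[
\omega_\alg(H)\le O\Big(d+\frac{\sqrt n}{q^{1/k}\,d^{1/2-1/k}}\Big)
\]
with probability at least $1-1/n$.
\end{enumerate}
\end{theorem}

At $d=1$ this removes all the losses in \eqref{eq:klpr}. Larger $d$ gives more. For example, when $k=3$ and $q=1/n$, the bound \eqref{eq:klpr} is $\tilde O(n^{5/6})$, while we certify $O(n^{7/9})$ in time $\exp(\tilde O(n^{1/3}))$. In that amount of time \eqref{eq:gkm} is still trivial.

Our certificate is the sum-of-squares relaxation for the number of non-edges inside an $s$-set, and we analyze it with Kikuchi matrices. As in earlier work on $k$-XOR, we apply Cauchy--Schwarz for odd $k$ \cite{CGL04,AOW15} and delete rows of large degree \cite{GKM22b}. Two issues need care. First, the test vector of a clique lives on a tiny fraction of the rows, and the deleted rows might carry all of it. We rule this out by an entropy estimate, which works even against pseudo-expectations.

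Second, we need a norm bound without logarithms from constant density down to the refutation threshold. Counting walks by the steps that open and close edges, using that revisited vertices are rare, is the approach of \cite{KX26,SH26}. Treating these steps as creation and annihilation operators appears in \cite{BKM26,BKN26}. We combine the two views: the trace is dominated by one deterministic matrix, whose norm is bounded by a few weighted Schur tests.

\begin{remark}[In what sense the bound is tight]
Theorem~\ref{thm:lower} shows that, below our bound, a clique can be hidden from every sum of functions of $d$-vertex subhypergraphs. This is evidence of the usual low-degree kind. It is not a lower bound for sum-of-squares or for general algorithms, and our algorithm is not itself a test of this form.
\end{remark}

\section{The Algorithm}

For $0\le p<1$ and $d\ge1$, define
\[
\tau=\tau(n,p,d)=\frac{\sqrt{n\,p^{\binom d{k-1}}}}{q^{1/k}\,d^{1/2-1/k}} .
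\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Given a $k$-uniform hypergraph $H$ on $n$ vertices and an integer $d\ge1$, one can deterministically compute in time $n^{O(d)}$ a number $\omega_\alg(H)$ such that:
\begin{enumerate}
\item[(1)] Completeness: every $H$ satisfies $\omega(H)\le\omega_\alg(H)$.
\item[(2)] High probability bound: for every $p\in[0,1)$, a hypergraph $H\sim\cH(k,n,p)$ satisfies $\omega_\alg(H)\le O(d+\tau)$ with probability at least $1-1/n$.
\end{enumerate}
\end{theorem}

It is worth comparing this with the earlier bounds term by term. Relative to \eqref{eq:gkm}, the logarithms disappear, the exponent of $1/q$ drops from $2/k'$ to $1/k$, and the factor $d^{2/k'}$ becomes $d^{-(1/2-1/k)}$. (For odd $k$, use our theorem with $d+1$, since $\binom{d+1}{k-1}\ge\binom d{k-2}$.) The last change matters most when $q$ is small. As long as $qd^{k'-1}\le1$, the power of $p$ in \eqref{eq:gkm} is a constant, and raising $d$ gains nothing there. Unlike \cite{GKM22a}, we do not track the dependence on $k$.

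The XOR trick does not give this tradeoff. A clique of size $s$ produces an XOR advantage of order $(s/n)^k$. Even an ideal level-$d$ refuter then needs $qn^k(s/n)^{2k}\gtrsim d(n/d)^{k/2}$. The resulting $s$ is the geometric mean of $n$ and the second term in Theorem~\ref{thm:intro}, so the two scales agree only for cliques of linear size.

All logarithms are natural. We use these standard estimates repeatedly.

\begin{fact}\label{fact:tails}
Let $Y$ be a sum of independent indicators with $\E Y\le\mu$. Then $\E e^Y\le e^{2\mu}$ and $\E e^{2Y}\le e^{7\mu}$. Also $\Pr[Y=j]\le\mu^j/j!$ for integers $j\ge0$, and $\Pr[Y\ge t]\le(e\mu/t)^t$ for real $t>0$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We state a basic algorithm, which suffices when $qd^{k-1}\le1$. We then cover the other densities by exhaustive search and by the passage to common neighborhoods from \cite{GKM22a}.

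\paragraph{The basic algorithm.}
The following lemma is proved in Section~\ref{sec:basic}.

\begin{lemma}\label{lem:basic}
For each $\ell\ge k$, a deterministic $n^{O(\ell)}$-time algorithm $\cA_\ell$ satisfies $\omega(H)\le\cA_\ell(H)\le n$ for all $H$. If $H\sim\cH(k,n,1-q)$ with $q>0$, then with probability at least $1-e^{-n}$,
\[
\cA_\ell(H)\lesssim\sqrt{n\ell}\,\Big(1+(q\ell^{k-1})^{-1/k}\Big).
\]
\end{lemma}

Since $\tau$ is nonincreasing in $d$, we may assume $d\ge k$. We may also assume $n\ge5kd$, as otherwise we output $n$. For a set $J$ of $2d$ vertices, let $V_J$ consist of the vertices $i\notin J$ such that $J'\cup\{i\}\in H$ for all $J'\in\binom J{k-1}$. We output the least of three numbers:
\begin{enumerate}
\item[(a)] $\cA_d(H)$;
\item[(b)] $4kd$ if exhaustive search finds no clique of size $4kd+1$, and $n$ otherwise;
\item[(c)] $2d+\max_J\cA_d(H[V_J])$.
\end{enumerate}
This takes time $n^{O(d)}$. Each number is at least $\omega(H)$. For (c), note that if a clique $I$ contains $J$, then $I\setminus J$ is a clique of $H[V_J]$. This proves (1).

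For (2), put $P=p^{\binom d{k-1}}$ and $\gamma=qd^{k-1}$, so that $\tau=\sqrt{ndP}\,\gamma^{-1/k}$.

\paragraph{Case 1: $\gamma\le1$.}
Here $P\ge1-q\binom d{k-1}\ge1/2$. By Lemma~\ref{lem:basic}, (a) is $O(\tau)$ with probability at least $1-e^{-n}$.

\paragraph{Case 2: $\gamma>1$ and $P\le\sqrt{d/n}$.}
Let $t=4kd+1$. Then $\binom tk=\frac tk\binom{4kd}{k-1}\ge4t\binom d{k-1}$. The expected number of cliques of size $t$ is therefore at most $(enP^4/t)^t\le(d/n)^d\le1/n$. So (b) equals $4kd$ with probability at least $1-1/n$.

\paragraph{Case 3: $\gamma>1$ and $P>\sqrt{d/n}$.}
Put $\lambda=d\log(en/d)$. We have $P\le e^{-\gamma/k^k}$, and hence $\gamma\lesssim\log(n/d)$ and $\sqrt P\lesssim\gamma^{-1/k}$. It follows that
\[
\tau\gtrsim\sqrt{nd}\,P
\qquad\text{and}\qquad
\tau\gtrsim\frac{d\,(n/d)^{1/4}}{(\log(n/d))^{1/k}}\gtrsim\lambda .
\]
Fix $J$. As $\binom{2d}{k-1}\ge2\binom d{k-1}$, the size of $V_J$ is binomial with mean at most $nP^2$. By Fact~\ref{fact:tails}, $|V_J|\le2nP^2+3\lambda$ except with probability $e^{-3\lambda}$.

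The set $V_J$ is determined by the edges meeting $J$. So, given $V_J$, the hypergraph $H[V_J]$ has law $\cH(k,|V_J|,p)$. If $|V_J|\le3\lambda$, then $\cA_d(H[V_J])\le3\lambda$. Otherwise, Lemma~\ref{lem:basic} gives $\cA_d(H[V_J])\lesssim\sqrt{|V_J|d}$ except with probability $e^{-3\lambda}$. Thus $\cA_d(H[V_J])\lesssim\sqrt{nd}\,P+\lambda\lesssim\tau$ except with probability $2e^{-3\lambda}$. There are at most $e^{2\lambda}$ sets $J$, and $2e^{-\lambda}\le1/n$. Hence (c) is $O(d+\tau)$ with probability at least $1-1/n$.
\end{proof}

\subsection{The basic algorithm: proof of Lemma~\ref{lem:basic}}\label{sec:basic}

We work with polynomials in $x_1,\dots,x_n$ modulo $x_i^2=x_i$, and write $x_R=\prod_{i\in R}x_i$. For an integer $s$ with $8\ell\le s\le n/2$, let $\cP=\cP(n,s,\ell)$ be the set of linear functionals $\pE$ on polynomials of degree at most $8\ell$ such that
\[
\pE1=1,\qquad \pE g^2\ge0\ \ (\deg g\le4\ell),\qquad
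\pE\Big[\Big(\sum_ix_i-s\Big)g\Big]=0\ \ (\deg g<8\ell).
\]
These are the \emph{pseudo-expectations}. They define a seminorm $\|g\|_\cP=\max_{\pE\in\cP}|\pE g|$. We need two of their properties. Since $x_{R'}$, $x_R-x_{R'}$ and $1-x_R$ equal their own squares,
\begin{equation}\label{eq:mono}
0\le\pE x_{R'}\le\pE x_R\le1\qquad\text{for }R\subseteq R',\ |R'|\le4\ell .
\end{equation}
By induction on $j\ge|R|$,
\begin{equation}\label{eq:slice}
\sum_{R'\supseteq R,\ |R'|=j}x_{R'}\equiv\binom{s-|R|}{j-|R|}x_R ,
\end{equation}
where $\equiv$ means that the two sides differ by $\sum_ix_i-s$ times a polynomial of degree less than $j$. Whenever we multiply such an identity by another polynomial, the total degree stays below $8\ell$.

Let $G$ be the complement of $H$, and let $f_G=\sum_{C\in G}x_C$. For each integer $s\in[8\ell,n/2]$, the algorithm $\cA_\ell$ computes $\min_{\pE\in\cP}\pE f_G$ to within $1/3$. It outputs the least $s$ for which the computed value exceeds $1/2$, or $n$ if there is none. Each minimization is a semidefinite program that the ellipsoid method solves in time $n^{O(\ell)}$.\footnote{The set $\cP$ is bounded and does not depend on $H$. By \eqref{eq:slice}, positivity need only be imposed on the matrix $(\pE x_Rx_{R'})$ indexed by $4\ell$-sets. For the uniform distribution on $s$-sets, this matrix is positive definite, because the inclusion matrix of $4\ell$-sets against $s$-sets has rank $\binom n{4\ell}$ when $4\ell\le s\le n-4\ell$ \cite{Got66}. Its entries are rationals of small bit size, so $\cP$ contains a ball of radius $\exp(-n^{O(\ell)})$ in its affine hull.} If $H$ has a clique of size $s$, then evaluation at its indicator vector lies in $\cP$ and has value $0$. Hence $\omega(H)\le\cA_\ell(H)$.

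The high probability bound rests on the next lemma, proved in Section~\ref{sec:disc}. It says that the relaxation controls the number of edges of $G$ in every $s$-set, from above and from below.

\begin{lemma}\label{lem:disc}
There is $N_0=N_0(k)\ge64$ with the following property. Let $\ell\ge k$ and $n\ge N_0\ell$, and put $\Lambda=\ell(n/\ell)^{k/2}$. If $\sqrt{n\ell}\le s\le n/2$ and $qs^k\ge\Lambda$, then $G\sim\cH(k,n,q)$ satisfies
\[
\E\Big\|f_G-q\binom sk\Big\|_\cP\lesssim\sqrt{qs^k\Lambda}.
\]
\end{lemma}

To pass from the expectation to a tail bound, we use a form of Talagrand's inequality.

\begin{fact}[{\cite[Theorem 1.1]{KR05}}]\label{fact:kr}
Let $Z=\sup_{a}\sum_jg_{a,j}(\zeta_j)$, where the $\zeta_j$ are finitely many independent random variables, $a$ ranges over a countable set, and each $g_{a,j}(\zeta_j)$ is centered with values in $[-1,1]$. Let $V=\sup_a\Var\sum_jg_{a,j}(\zeta_j)$. Then for $t>0$,
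\[
\Pr[Z\ge\E Z+t]\le\exp\Big(-\frac{t^2}{4\E Z+2V+3t}\Big).
\]
\end{fact}

Let $K$ be a large constant depending on $k$, and let $s=\lceil K(\sqrt{n\ell}+(\Lambda/q)^{1/k})\rceil$. Since $(\Lambda/q)^{1/k}=\sqrt{n\ell}\,(q\ell^{k-1})^{-1/k}$, it is enough to show that $\cA_\ell(H)\le2s$. This is trivial if $s>n/2$. Otherwise $n\ge4K^2\ell$, and Lemma~\ref{lem:disc} applies.

Put $\mu=q\binom sk$ and $Z=\|f_G-\mu\|_\cP$. We have $qs^k\ge K^k\Lambda$ and $\Lambda\ge n$. For large $K$, this gives $\mu\ge60n$ and $\E Z\le\mu/4$. By \eqref{eq:slice}, $Z$ is the supremum of
\[
\pm\sum_C(\one_{C\in G}-q)\,\pE x_C
\]
over a countable dense subset of $\cP$. By \eqref{eq:mono}, each of these sums has variance at most $q\sum_C\pE x_C=\mu$. Fact~\ref{fact:kr} now yields $\Pr[Z\ge\mu/2]\le e^{-\mu/60}\le e^{-n}$. When $Z<\mu/2$, we have $\min_\cP\pE f_G\ge1$, and so $\cA_\ell(H)\le s$. \qed

\subsection{Reduction to a Kikuchi matrix: proof of Lemma~\ref{lem:disc}}\label{sec:disc}

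\paragraph{Parameters.}
Set
\[
r=\lfloor k/2\rfloor,\quad N=\frac n\ell,\quad L=\lceil\log(eN)\rceil,\quad m=\ell L,\quad
\kappa=\frac{qn^k}\Lambda,\quad D=q(n\ell)^r .
\]
Choose $N_0$ so that $2kL^2\le N^{1/9}$ whenever $N\ge N_0$. The hypothesis says that $\kappa\ge(n/s)^k$. Direct calculation gives
\begin{equation}\label{eq:D}
D=\kappa\ell\quad(k\text{ even}),\qquad\qquad
D=\kappa/\sqrt N\ \text{ and }\ nD^2=\kappa^2\ell\quad(k\text{ odd}).
\end{equation}
We say that we are in the \emph{sparse regime} if $\kappa\le N^{1/6}$, and in the \emph{dense regime} otherwise.

Let $\eps_C$ be independent uniform signs, and let $f=\sum_{C\in G}\eps_Cx_C$. The standard symmetrization inequality gives
\[
\E\Big\|f_G-q\binom sk\Big\|_\cP=\E\Big\|\sum_C(\one_{C\in G}-q)x_C\Big\|_\cP\le2\,\E\|f\|_\cP .
\]

\paragraph{Kikuchi matrices.}
For even $k$, put $C^\circ=C$. For odd $k$, call the least vertex of $C$ its \emph{center}, and let $C^\circ$ be $C$ with its center removed. In both cases $|C^\circ|=2r$. For odd $k$, write $M_i$ for the set of edges of a hypergraph $M$ with center $i$. The hypergraphs $G_i$ are independent.

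Let $\Omega=\binom{[n]}\ell$. A $k$-set $C$ is \emph{active} at $S\in\Omega$ if $|S\cap C^\circ|=r$. In that case we write $S^C=S\triangle C^\circ$, and $C$ is also active at $S^C$. Let $a_M(S)$ count the edges of $M$ active at $S$. At most $(n\ell)^r$ sets $C$ are active at $S$ for even $k$, and at most $(n\ell)^r$ per center for odd $k$. Thus $\E a_G(S)\le D$ for even $k$, and $\E a_{G_i}(S)\le D$ for odd $k$.

Let $A_C$ be the symmetric $\Omega\times\Omega$ matrix with a $1$ in position $(S,S^C)$ whenever $C$ is active at $S$, and $0$ elsewhere. Let $v$ be the vector of polynomials $v_S=\binom s\ell^{-1/2}x_S$. By \eqref{eq:slice},
\begin{equation}\label{eq:w}
v^\top v\equiv1,\qquad v^\top A_Cv\equiv w\,x_{C^\circ},\qquad\text{where }
w=\binom{2r}r\frac{\binom{s-2r}{\ell-r}}{\binom s\ell}\asymp\Big(\frac\ell s\Big)^r .
\end{equation}
In particular, $|\pE\,v^\top Xv|\le\|X\|$ for every symmetric matrix $X$, where $\|X\|$ is the spectral norm. The same holds with $v\otimes v$ in place of $v$. Since $\sqrt{qs^k\Lambda}=\sqrt\kappa\,\ell\,(s/\ell)^{k/2}$, our goal is
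\begin{equation}\label{eq:goal}
w\,\E\|f\|_\cP\lesssim
\begin{cases}\sqrt\kappa\,\ell& k\text{ even},\\ \sqrt{\kappa\ell s}& k\text{ odd}.\end{cases}
\end{equation}

\paragraph{Heavy rows carry little weight.}
Each $\pE\in\cP$ defines probability vectors $\pi_S=\pE v_S^2$ on $\Omega$ and $\pi_{(S,S')}=\pE v_S^2v_{S'}^2$ on $\Omega^2$. These may depend on $G$, but they cannot be very concentrated. Put $h=\ell\log(en/s)$, and note that $h\le\min(\kappa\ell,m)$.

\begin{claim}\label{claim:entropy}
Let $j\in\{1,2\}$ and $B\ge jh$. Let $Y_\sigma$, for $\sigma\in\Omega^j$, be nonnegative random variables with $\E e^{Y_\sigma}\le e^B$. Then
\[
\E\max_{\pE\in\cP}\sum_\sigma\pi_\sigma Y_\sigma\one[Y_\sigma>4B]\le1,
\qquad\text{and hence}\qquad
\E\max_{\pE\in\cP}\sum_\sigma\pi_\sigma Y_\sigma\le4B+1 .
\]
\end{claim}

\begin{proof}
By \eqref{eq:mono}, $\pi_\sigma\le\binom s\ell^{-j}\le e^{jh}/|\Omega|^j$ for every $\pE$. Since $y\le e^{y/2}$, we have $\E\,Y_\sigma\one[Y_\sigma>4B]\le\E e^{Y_\sigma-2B}\le e^{-B}$. Sum over $\sigma$.
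\end{proof}

In the sparse regime we need one structural property of $G$. Let $b=4k+4$. Call a hypergraph \emph{thin} if each of its subhypergraphs $M$ with at most $2m$ edges has a map $\psi_M:M\to[n]$ with $\psi_M(C)\in C^\circ$ that takes no value more than $b$ times. We prove the next claim in Section~\ref{sec:thin}.

\begin{claim}\label{claim:thin}
In the sparse regime, $G$ is thin with probability at least $1-n^{-k}$.
\end{claim}

Since $\|f\|_\cP\le n^k$ always, the exceptional event contributes $O(1)$ to \eqref{eq:goal}. On that event we set $X=0$. Off that event, and in the dense regime, we define a matrix $X$ as follows.

\paragraph{Case 1: $k$ is even.}
Let $X$ be $\sum_{C\in G}\eps_CA_C$ with row and column $S$ set to zero whenever $a_G(S)>8\kappa\ell$. By \eqref{eq:mono}, $0\le\pE v_Sv_T\le\min(\pi_S,\pi_T)$. So \eqref{eq:w} gives
\[
w|\pE f|\le\|X\|+2\sum_S\pi_S\,a_G(S)\,\one[a_G(S)>8\kappa\ell].
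\]
Claim~\ref{claim:entropy} with $B=2\kappa\ell$ then shows that
\begin{equation}\label{eq:even}
w\,\E\|f\|_\cP\le\E\|X\|+O(1).
\end{equation}

\paragraph{Case 2: $k$ is odd.}
Let $\Delta=1$ in the sparse regime and $\Delta=\kappa/L$ in the dense regime. For $C\in G_i$, let $\hat A_C$ be $A_C$ with row and column $S$ set to zero whenever $a_{G_i}(S)>\Delta$. Put
\[
g_i=\sum_{C\in G_i}\eps_C\,v^\top\hat A_Cv,
\qquad
Y_S=\sum_ia_{G_i}(S)\,\one[a_{G_i}(S)>\Delta].
\]
By \eqref{eq:w}, $wf\equiv\sum_ix_i\sum_{C\in G_i}\eps_Cv^\top A_Cv$. By \eqref{eq:mono}, replacing each $A_C$ by $\hat A_C$ changes the pseudo-expectation by at most $2\sum_S\pi_SY_S$. Also, $\pE\sum_i(g_i-tx_i)^2\ge0$ for all real $t$, which gives $(\pE\sum_ix_ig_i)^2\le s\,\pE\sum_ig_i^2$. Therefore
\begin{equation}\label{eq:cs}
w|\pE f|\le2\sum_S\pi_SY_S+\Big(s\,\pE\sum_ig_i^2\Big)^{1/2}.
\end{equation}

\emph{The first term of \eqref{eq:cs}.} Write $a=a_{G_i}(S)$. In the sparse regime $D\le1$, and Fact~\ref{fact:tails} gives
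\[
\E e^{a\one[a>1]}\le1+\sum_{j\ge2}\frac{(eD)^j}{j!}\le1+16D^2 .
\]
In the dense regime $7D\le\Delta/2$ and $\Delta/2\ge\log N$, so
\[
\E e^{a\one[a>\Delta]}\le1+e^{-\Delta}\,\E e^{2a}\le1+e^{7D-\Delta}\le1+1/N .
\]
By independence over $i$, Claim~\ref{claim:entropy} applies to $Y_S$, with $B=16\kappa^2\ell$ in the sparse regime and $B=m$ in the dense regime. In both, $B\lesssim\sqrt\kappa\,N^{1/4}\ell\le\sqrt{\kappa\ell s}$, where we used $s\ge\ell\sqrt N$. So the maximum of the first term over $\cP$ has expectation $O(\sqrt{\kappa\ell s})$.

\emph{The second term of \eqref{eq:cs}.} Expand
\[
\sum_ig_i^2=\sum_{C\in G}(v^\top\hat A_Cv)^2+(v\otimes v)^\top X_0\,(v\otimes v),
\qquad
X_0=\sum_i\ \sum_{\substack{C,C'\in G_i\\ C\ne C'}}\eps_C\eps_{C'}\,\hat A_C\otimes\hat A_{C'} .
\]
By \eqref{eq:mono} and \eqref{eq:w},
\[
\pE(v^\top\hat A_Cv)^2\le\pE(v^\top A_Cv)^2=w\,\pE\,v^\top A_Cv\le w\sum_{S:\ C\text{ active at }S}\pi_S .
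\]
So the sum over $C\in G$ contributes at most $w\sum_S\pi_Sa_G(S)$. Apply Claim~\ref{claim:entropy} with $B=2nD=2\kappa\ell\sqrt N$. As $w\lesssim\ell/s\le N^{-1/2}$, the maximum of this contribution has expectation $O(\kappa\ell)$.

In the dense regime, let $X=X_0$. In the sparse regime we delete rows once more. Let $y_M(S,S')$ count the centers $i$ for which $M_i$ contains two distinct edges, the first active at $S$ and the second at $S'$. Then $y_G(S,S')$ is a sum of independent indicators with mean at most $nD^2=\kappa^2\ell$. Because $\Delta=1$, at most $y_G(S,S')$ terms of $X_0$ are nonzero in row $(S,S')$. Let $X$ be $X_0$ with row and column $(S,S')$ set to zero whenever $y_G(S,S')>8\kappa^2\ell$. As in Case 1, Claim~\ref{claim:entropy} with $j=2$ and $B=2\kappa^2\ell$ bounds the expected maximum effect of this deletion by $2$.

Combining these estimates with Jensen's inequality, we obtain
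\begin{equation}\label{eq:odd}
w\,\E\|f\|_\cP\lesssim\sqrt{\kappa\ell s}+\sqrt{s\,\E\|X\|}.
\end{equation}

The goal \eqref{eq:goal} follows from \eqref{eq:even}, \eqref{eq:odd} and the following claim, which we prove next. \qed

\begin{claim}\label{claim:norm}
$\E\|X\|\lesssim\sqrt\kappa\,\ell$ for even $k$, and $\E\|X\|\lesssim\kappa\ell$ for odd $k$.
\end{claim}

\subsection{The norm bound: proof of Claim~\ref{claim:norm}}\label{sec:norm}

\paragraph{Moves.}
For even $k$, a \emph{move} $\xi$ is a pair $(S,C)$ with $C$ active at $S$. It goes from $S$ to $T=S^C$ and uses the edge set $F_\xi=\{C\}$. For odd $k$, a move is a tuple $(S,S',C,C')$, where $C\ne C'$ have a common center $i$ and are active at $S$ and $S'$ respectively. It goes from $(S,S')$ to $(T,T')=(S^C,(S')^{C'})$ and uses $F_\xi=\{C,C'\}$.

A hypergraph $M$ \emph{permits} $\xi$ if it passes the tests in the definition of $X$:
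\begin{itemize}
\item for even $k$: $a_M\le8\kappa\ell$ at $S$ and at $T$;
\item for odd $k$: $a_{M_i}\le\Delta$ at each of $S,S',T,T'$;
\item for odd $k$ in the sparse regime: $y_M\le8\kappa^2\ell$ at $(S,S')$ and at $(T,T')$;
\item in the sparse regime: $M$ is thin.
\end{itemize}
If $M$ permits $\xi$, then so does every subhypergraph of $M$. The tests are unchanged when a move is reversed or, for odd $k$, when its two coordinates are exchanged. The entry $X(\sigma,\sigma')$ is the sum of $\prod_{C\in F_\xi}\eps_C$ over the moves $\xi$ from $\sigma$ to $\sigma'$ such that $F_\xi\subseteq G$ and $G$ permits $\xi$.

\paragraph{A deterministic matrix.}
A \emph{state} is a pair $(\sigma,M)$, where $\sigma$ is a row index of $X$ and $M$ is any $k$-uniform hypergraph on $[n]$ with at most $2m$ edges. A \emph{transition} from $(\sigma,M)$ to $(\sigma',M')$ is a move $\xi$ from $\sigma$ to $\sigma'$ such that
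\[
M\triangle M'\subseteq F_\xi\subseteq M\cup M'\qquad\text{and}\qquad M\cup M'\text{ permits }\xi .
\]
Its \emph{weight} is $q^{|M\triangle M'|/2}$. Let $W$ be the symmetric matrix, indexed by states, whose entries are the total weights of the transitions. We show that
\begin{equation}\label{eq:lift}
\E\|X\|\le e\,\|W\| .
\end{equation}

Expand $\tr X^{2m}$ over closed walks $\xi_1,\dots,\xi_{2m}$ of moves. After averaging over the signs, a walk contributes nothing unless each of its edges is used in at least two steps. Such a walk has at most $2m$ distinct edges. Its expected contribution is at most $q^{z}$, where $z$ is the number of distinct edges.

Let $O_t$ be the set of edges used both among the first $t$ steps and after them. Then $O_0=O_{2m}=\emptyset$, and $O_{t-1}\triangle O_t\subseteq F_{\xi_t}\subseteq O_{t-1}\cup O_t$. If the walk contributes for some $G$, then $O_{t-1}\cup O_t$ is a subhypergraph of that $G$, and so it permits $\xi_t$. The walk thus lifts to a closed walk of transitions, and distinct walks have distinct lifts. Each edge enters the sets $O_t$ once and leaves them once, so the weights along the lift multiply to $q^z$. Therefore
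\[
\E\,\tr X^{2m}\le\sum_\sigma W^{2m}\big((\sigma,\emptyset),(\sigma,\emptyset)\big)\le|\Omega|^2\,\|W\|^{2m}.
\]
Since $|\Omega|\le e^m$, this proves \eqref{eq:lift}.

\paragraph{The Schur test.}
A transition \emph{opens} an edge of $F_\xi$ if that edge lies only in $M'$, \emph{closes} it if it lies only in $M$, and \emph{keeps} it if it lies in both. We split $W$ according to these types. Suppose that each transition in some class has weight $\sqrt{\alpha\beta}$, where $\alpha,\beta>0$ may depend on the transition. Suppose also that the $\alpha$'s leaving any state sum to at most $\alpha^*$, and that the $\beta$'s entering any state sum to at most $\beta^*$. By Cauchy--Schwarz, the matrix of the class has norm at most $\sqrt{\alpha^*\beta^*}$.

Let $\deg_M(u)$ be the number of edges of $M$ that contain $u$. For $C$ active at $S$, define
\[
\phi_M(S,C)=\sum_{u\in C^\circ\cap S}\deg_M(u),
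\qquad
\bar\phi_M(S,C)=\sum_{u\in C^\circ\setminus S}\big(2+\deg_M(u)\big).
\]
If $|M'\setminus M|\le2$, then $\phi_{M'}(S^C,C)\le\bar\phi_M(S,C)$. The following three estimates hold for every $S\in\Omega$ and every $M$ with $|M|\le2m$. They are what saves the logarithm. First,
\begin{equation}\label{eq:close}
\sum_{C\in M\text{ active at }S}\frac1{\phi_M(S,C)}\le\sum_{u\in S}\ \sum_{C\in M,\ C\ni u}\frac1{\deg_M(u)}\le\ell .
\end{equation}
Second, since $2km\le n$,
\begin{equation}\label{eq:avg}
\sum_{u\in[n]}\big(2+\deg_M(u)\big)\le3n .
\end{equation}
Third, sum over all $k$-sets $C$ active at $S$, with a prescribed center if $k$ is odd. There are at most $\ell^r$ choices for $C^\circ\cap S$, and each vertex lies in at most $n^{r-1}$ choices for $C^\circ\setminus S$. So \eqref{eq:avg} gives
\begin{equation}\label{eq:open}
\sum_Cq\,\bar\phi_M(S,C)\le q\,\ell^rn^{r-1}\cdot3n=3D .
\end{equation}

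\paragraph{Case 1: $k$ is even.}
Closing transitions are the reversals of opening ones, so two types remain.

\emph{Open.} Take $\alpha=q\,\phi_{M'}(T,C)$ and $\beta=1/\phi_{M'}(T,C)$. By \eqref{eq:open} and \eqref{eq:close}, the norm is at most $\sqrt{3D\ell}=\sqrt{3\kappa}\,\ell$.

\emph{Keep.} Here $M=M'$, and we take $\alpha=\beta=1$. At most $2m$ such transitions leave or enter a state. In the dense regime this suffices, since $2m=2\ell L\lesssim\sqrt\kappa\,\ell$.

In the sparse regime we use the classical bound on the norm of a graph that has an orientation of small out-degree (see, e.g., \cite{Hay06}). The hypergraph $M$ is thin, so we may fix a map $\psi_M$. The vertex $\psi_M(C)$ lies in exactly one of $S$ and $T$. Consider the transitions with $\psi_M(C)\in S$. At most $b\ell$ of them leave any state, and at most $8\kappa\ell$ enter it. The other transitions are their reversals. So the norm is at most $2\sqrt{8b\kappa}\,\ell$.

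Hence $\|W\|\lesssim\sqrt\kappa\,\ell$.

\paragraph{Case 2: $k$ is odd.}
The pair $(C,C')$ has nine possible types. Reversing transitions and exchanging coordinates preserve norms, and reduce the nine types to the four below. Let $i$ be the common center.

\emph{Open, open.} The weight is $q$. Take
\[
\alpha=q^2\,\phi_{M'}(T,C)\deg_{M'}(i),\qquad\beta=\frac1{\phi_{M'}(T,C)\deg_{M'}(i)} .
\]
To leave a state, choose $i$, then $C$, then $C'$. By \eqref{eq:avg} and \eqref{eq:open}, the $\alpha$'s sum to at most $3n\cdot3D\cdot D$. To enter a state, choose $C\in M'$, which determines $i$, and then $C'$ in at most $\deg_{M'}(i)$ ways. By \eqref{eq:close}, the $\beta$'s sum to at most $\ell$. By \eqref{eq:D}, the norm is at most $3\sqrt{nD^2\ell}=3\kappa\ell$.

\emph{Open, close.} The weight is again $q$. Take
\[
\alpha=q\,\frac{\phi_{M'}(T,C)}{\phi_M(S',C')},\qquad\beta=q\,\frac{\phi_M(S',C')}{\phi_{M'}(T,C)} .
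\]
To leave a state, choose $C'\in M$, which determines $i$, and then $C$. By \eqref{eq:close} and \eqref{eq:open}, the $\alpha$'s sum to at most $3D\ell$. To enter a state, choose $C\in M'$ and then $C'$. Since $\phi_M(S',C')\le\bar\phi_{M'}(T',C')$, the $\beta$'s also sum to at most $3D\ell$. The norm is at most $3D\ell\le3\kappa\ell$.

\emph{Open, keep.} Take $\alpha=q$ and $\beta=1$. To leave a state, choose $C'\in M$ and then $C$. The $\alpha$'s sum to at most $2mD$. To enter a state, choose $C\in M'$, and then $C'\in M'_i$ active at $T'$. As $M'$ permits the move, there are at most $2m\Delta$ choices. Using $\Delta\le\kappa$, the norm is at most
\[
2m\sqrt{D\Delta}\le2\ell L\,\kappa N^{-1/4}\le2\kappa\ell .
\]

\emph{Keep, keep.} Take $\alpha=\beta=1$. At most $2m\Delta$ such transitions leave or enter a state. In the dense regime this equals $2\kappa\ell$, which suffices.

In the sparse regime $\Delta=1$, so $C$ determines $C'$. Consider the transitions with $\psi_M(C)\in S$. At most $b\ell$ of them leave any state. The number entering $((T,T'),M)$ is at most $y_M(T,T')$, and it is zero unless $y_M(T,T')\le8\kappa^2\ell$. The other transitions are their reversals. So the norm is at most $2\sqrt{8b}\,\kappa\ell$.

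Hence $\|W\|\lesssim\kappa\ell$. In both cases, \eqref{eq:lift} completes the proof. \qed

\subsection{Sparse hypergraphs are thin: proof of Claim~\ref{claim:thin}}\label{sec:thin}

Suppose that $G$ is not thin. Hall's theorem, with each vertex copied $b$ times, gives a set $U$ of $u\le m$ vertices such that more than $bu$ edges $C\in G$ have $C^\circ\subseteq U$.

For a fixed $U$ of size $u$, the number of such edges is binomial with mean at most $u\cdot qnu^{k-2}$. Since $u/\ell\le L\le N^{1/9}$ and $\kappa\le N^{1/6}$,
\[
qnu^{k-2}=\kappa\Big(\frac u{\ell\sqrt N}\Big)^{k-2}\le N^{-1/3}\,\frac u\ell\le\Big(\frac un\Big)^{1/4}.
\]
By Fact~\ref{fact:tails} and a union bound, the probability that $G$ is not thin is at most
\[
\sum_{u=1}^m\Big(\frac{en}u\Big)^u\Big(\frac eb\Big(\frac un\Big)^{1/4}\Big)^{bu}
\le\sum_{u=1}^m2^{-u}\Big(\frac un\Big)^{ku}\le n^{-k}.
\]
The last step uses $(u/n)^u\le1/n$ for $1\le u\le n/e$. \qed

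\section{The Lower Bound}

Call a function $F(H)$ \emph{$d$-local} if it is a sum of functions, each depending only on the subhypergraph induced on some set of at most $d$ vertices. Every polynomial of degree at most $d/k$ in the edge indicators is $d$-local.

\begin{theorem}\label{thm:lower}
Let $k\le d\le n$, $0<p<1$ and $0<\eta\le1$. Let $0<s\le\min(\eta\tau/5,\,n/2)$. There is a distribution $\cQ$ on $k$-uniform hypergraphs with a planted clique of size $\Bin(n,s/n)$ such that every $d$-local $F$ satisfies
\[
\big|\E_\cQ F-\E_{\cH(k,n,p)}F\big|\le\eta\sqrt{\Var_{\cH(k,n,p)}F}.
\]
\end{theorem}

A quiet planted distribution for this problem was first given in \cite{KLPR26}. Their result covers cliques of size $n^{1/2-o(1)}/q^{1/k}$ and polynomials of degree $o((\log n/\log\log n)^{k/(k-1)})$. We follow the same quiet planting strategy and claim no novelty for it. What Theorem~\ref{thm:lower} adds is the dependence on $d$ and $p$, which agrees with $\tau$ in Theorem~\ref{thm:main} up to a constant.

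\begin{proof}
Let $\rho=s/n$. We have $\rho\le p$. This is clear if $p\ge1/2$, and otherwise it follows from $\tau\le2p\sqrt n$.

Draw independent $z_1,\dots,z_n$, with $z_i=1$ with probability $\rho$ and $z_i=-\rho/(1-\rho)$ otherwise. Then $\E z_i=0$, and $|\E z_i^j|\le\E z_i^2\le2\rho$ for $j\ge2$. Given $z$, put each $k$-set $C$ in $G$ independently with probability $q(1-\prod_{i\in C}z_i)$. This number lies in $[0,q/(1-\rho)]\subseteq[0,1]$. Let $\cQ$ be the law of the complement of $G$. The set $\{i:z_i=1\}$ is a clique of this complement.

The functions $\chi_M=\prod_{C\in M}(\one_{C\in G}-q)/\sqrt{pq}$ form an orthonormal basis under $\cH(k,n,p)$. A $d$-local function is a combination of those $\chi_M$ for which $M$ covers at most $d$ vertices. By Cauchy--Schwarz, it suffices to show that $\sum(\E_\cQ\chi_M)^2\le\eta^2$, where the sum is over all such nonempty $M$. We have
\[
\E_\cQ\chi_M=\big(-\sqrt{q/p}\big)^{|M|}\prod_i\E z_i^{\deg_M(i)} .
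\]
This vanishes if $M$ has a vertex of degree one. Otherwise, if $M$ covers exactly $u$ vertices, then $|M|\ge2u/k$ and $(\E_\cQ\chi_M)^2\le(q/p)^{|M|}(2\rho)^{2u}$.

Put $P=p^{\binom d{k-1}}$. For a fixed set $U$ of $u\le d$ vertices, Fact~\ref{fact:tails} and the inequality $\binom uk\le u\binom d{k-1}$ give
\[
\sum_{\substack{M\subseteq\binom Uk\\ |M|\ge2u/k}}\Big(\frac qp\Big)^{|M|}
=p^{-\binom uk}\Pr\Big[\Bin\Big(\binom uk,q\Big)\ge\frac{2u}k\Big]
\le P^{-u}\,(qu^{k-1})^{2u/k}.
\]
Summing over $U$, we conclude that
\[
\sum_M(\E_\cQ\chi_M)^2\le\sum_{u=k}^d\Big(\frac{4e\,s^2q^{2/k}u^{1-2/k}}{nP}\Big)^u
\le\sum_{u\ge k}\Big(\frac{4es^2}{\tau^2}\Big)^u\le\sum_{u\ge3}\Big(\frac{\eta^2}2\Big)^u\le\eta^2 .\qedhere
\]
\end{proof}

\end{document}
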